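\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Constant terms and tensor product multiplicities]{Constant terms, root subsystems and stretched tensor product multiplicities}
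\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a Kac--Moody algebra with symmetric Cartan matrix, of finite, affine or indefinite type. We prove that $V_\nu$ occurs in $V_\lambda\otimes V_\mu$ if and only if one of finitely many explicit constant terms is nonzero. These constant terms are both Segre numbers of quiver varieties and structure constants of a lattice vertex algebra. It follows that a tensor product component for \emph{any} root subsystem, formed from \emph{any} pair of extremal weights, produces a component for $\g$. The PRV theorem is the case of the empty subsystem. As applications, we remove the simple root hypothesis from a theorem of Montagard, Pasquier and Ressayre, extend Kumar's root components to all real roots, and prove saturation along every subsystem of type $A$ or $D$.
\end{abstract}

\section{Introduction}\label{Intro}

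\subsection{Stretched multiplicities and root subsystems}

Let $C=(c_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix and $\g$ its Kac--Moody algebra. We write $\h$ for the Cartan subalgebra, $\alpha_i$ for the simple roots, $\Phi$ for the set of roots, $W$ for the Weyl group, and $Q^+=\sum_i\Z_{\geq0}\alpha_i$. The invariant form is normalized by $(\alpha_i,\alpha_j)=c_{ij}$. A dominant integral weight $\lambda$ determines an irreducible module $V_\lambda$, and we set
$$
c_{\lambda,\mu}^{\nu}:=[V_\lambda\otimes V_\mu:V_\nu].
$$
If the orbit of a weight $\nu'$ contains a dominant weight, we denote that weight by $\overline{\nu'}$.

In finite type, Besson, Jeralds and Kiers \cite{BJK} read off the degree and a period of the stretched weight multiplicity $N\mapsto\dim V_{N\lambda}(N\mu)$ from a GIT quotient of a flag variety. Weight multiplicities are the tensor product multiplicities in which one factor is very large, and their vanishing is governed by the dominance order. For the general function $N\mapsto c_{N\lambda,N\mu}^{N\nu}$, deciding which values vanish is the main difficulty. The \emph{saturation} property says that, when $\lambda+\mu-\nu$ is in the root lattice, one nonzero value forces all values to be nonzero. It was proved by Knutson and Tao \cite{KT} in type $A$ and by OpenAI \cite{OAI} in type $D$, and Kapovich and Millson \cite{KM} conjectured it for all simply-laced finite types. In affine type, saturation holds up to a dilation \cite{BK,Res}. Much less is known in indefinite type.

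The strictly semistable points and the orbifold points of these GIT quotients come from reductive subgroups containing a maximal torus. It is therefore natural to ask whether a component for such a subgroup forces a component for the whole group. For the torus itself, this is the PRV theorem of Kumar \cite{Kum1} and Mathieu \cite{Mat}: if $\lambda'\in W\lambda$ and $\mu'\in W\mu$, then $V_{\overline{\lambda'+\mu'}}$ occurs in $V_\lambda\otimes V_\mu$. For a Levi subgroup attached to a regular face of the tensor cone, Roth \cite{Roth} proved that the two multiplicities are equal. Our main theorem answers the question for all subsystems and all symmetric $C$.

\begin{definition}\label{subsystem}
A \emph{subsystem} is a finite family $\Gamma=(\gamma_p)_{p\in J}$ of real roots of $\g$ with $(\gamma_p,\gamma_q)\leq0$ for $p\neq q$. Its Gram matrix is a symmetric generalized Cartan matrix, whose Kac--Moody algebra we denote by $\g_\Gamma$. An integral weight $\kappa$ of $\g$ is \emph{$\Gamma$-dominant} if $(\kappa,\gamma_p)\geq0$ for all $p$.

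Let $\lambda',\mu'$ be $\Gamma$-dominant and $m\in\Z_{\geq0}^J$. Consider the tensor product of two irreducible $\g_\Gamma$-modules whose highest weights have Dynkin labels $(\lambda',\gamma_p)$ and $(\mu',\gamma_p)$. We let $c_\Gamma(\lambda',\mu';m)$ be the multiplicity of the component whose highest weight is obtained from the top one by subtracting $m_p$ copies of the $p$-th simple root, for each $p$.
\end{definition}

The roots $\gamma_p$ need not be positive or linearly independent, and they need not generate a Levi subalgebra.

\begin{theorem}\label{MainTheorem1}
Let $\lambda,\mu$ be dominant integral weights and $\Gamma$ a subsystem. Let $\lambda'\in W\lambda$ and $\mu'\in W\mu$ be $\Gamma$-dominant, and put $\nu'=\lambda'+\mu'-\sum_pm_p\gamma_p$. Then
$$
c_\Gamma(\lambda',\mu';m)\neq0\quad\Longrightarrow\quad c_{\lambda,\mu}^{\overline{\nu'}}\neq0 .
$$
\end{theorem}

The existence of $\overline{\nu'}$ is part of the conclusion. A subsystem with a single root already gives the following.

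\begin{corollary}\label{strings}
Let $\lambda'\in W\lambda$ and $\mu'\in W\mu$, and let $\gamma$ be a real root. For every integer $m$ with $0\leq m\leq\min\{(\lambda',\gamma),(\mu',\gamma)\}$, the module $V_{\overline{\lambda'+\mu'-m\gamma}}$ occurs in $V_\lambda\otimes V_\mu$.
\end{corollary}

Montagard, Pasquier and Ressayre \cite{MPR1,MPR2} proved this for symmetrizable $\g$ under an additional hypothesis, namely that $\gamma$ is simple in a chamber attached to one of the three weights. They also treated certain orthogonal families of roots. Corollary~\ref{strings} contains the real root components constructed by Kumar \cite{Kum2} in finite type and by Jeralds and Kumar \cite{JK} in affine type, when $C$ is symmetric, and it extends them to indefinite type (Corollary~\ref{rootcomp}). For stretched multiplicities we obtain the next statement.

\begin{corollary}\label{saturation}
In the setting of Theorem~\ref{MainTheorem1}, suppose that $\g_\Gamma$ is a product of simple Lie algebras of types $A$ and $D$. If $c_\Gamma(N_0\lambda',N_0\mu';N_0m)\neq0$ for one integer $N_0\geq1$, then $c_{N\lambda,N\mu}^{N\overline{\nu'}}\neq0$ for every $N\geq1$.
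\end{corollary}

No dilation is needed here, even when $\g$ is of indefinite type. We do \emph{not} prove the Kapovich--Millson conjecture in type $E$. Corollary~\ref{saturation} gives it only for the triples that come from a subsystem of types $A$ and $D$ in this way.

\subsection{A constant term criterion}

For integral weights $\lambda,\mu$ and a sequence $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_n)$ of real roots, define
\begin{equation}\label{CT}
T(\lambda,\mu;\boldsymbol\gamma):=[t_1^{-1}\cdots t_n^{-1}]\ \prod_{a=1}^n(1-t_a)^{-(\lambda,\gamma_a)}\,t_a^{-(\mu,\gamma_a)}\prod_{a<b}(t_b-t_a)^{(\gamma_a,\gamma_b)} .
\end{equation}
The brackets denote the coefficient of the indicated monomial in the expansion for $|t_1|\ll\dots\ll|t_n|\ll1$. This expansion is a monomial times a power series in $t_1/t_2,\dots,t_{n-1}/t_n,t_n$, so $T$ is a well-defined integer. For $n=0$ it equals $1$.

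\begin{theorem}\label{MainTheorem2}
Let $\lambda,\mu$ be dominant integral weights.
\begin{enumerate}
\item Let $\beta\in Q^+$, and suppose that $V_{\lambda+\mu-\beta}$ occurs in $V_\lambda\otimes V_\mu$. Then $T(\lambda,\mu;\boldsymbol\gamma)\neq0$ for some sequence $\boldsymbol\gamma$ of simple roots with sum $\beta$.
\item Let $\lambda'\in W\lambda$ and $\mu'\in W\mu$, and let $\boldsymbol\gamma$ be any sequence of real roots. If $T(\lambda',\mu';\boldsymbol\gamma)\neq0$, then $V_{\overline{\nu'}}$ occurs in $V_\lambda\otimes V_\mu$, where $\nu'=\lambda'+\mu'-\sum_a\gamma_a$.
\end{enumerate}
In particular, when $\lambda+\mu-\beta$ is dominant, the condition in \textup{(1)} is necessary and sufficient.
\end{theorem}

The two parts come from two interpretations of the same number. For part (1), we identify $T$ with the integral of a Segre class over a cycle in a Lagrangian quiver variety. For part (2), we identify it with a structure constant of a lattice vertex algebra. Since \eqref{CT} depends only on inner products, it can be shown to be nonzero using $\g_\Gamma$ and then interpreted using $\g$. This gives Theorem~\ref{MainTheorem1}.

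Several ingredients are classical. The product in \eqref{CT} is an integer specialization of the master function of Schechtman and Varchenko \cite{SV}. The vertex operator construction is due to Frenkel and Kac \cite{FK}, Segal, and Borcherds \cite{Bor}. Residue formulas for Hecke correspondences underlie Varagnolo's Yangian action \cite{Var}. Our contribution is to link these through the positivity of Segre numbers. In type $D$, a different passage from root reflections with integral coefficients to tensor product components is used in \cite{OAI}.

\subsection{Outline of the paper}

Section~\ref{Essentials} states the results on quiver varieties and vertex algebras that we use. Section~\ref{Proofs} proves Theorem~\ref{MainTheorem2} and deduces Theorem~\ref{MainTheorem1}. Section~\ref{Applications} contains the corollaries and some examples, one of which shows that the symmetry of $C$ is needed.

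\section{Essentials of quiver varieties and lattice vertex algebras}\label{Essentials}

We use two standard facts on $\g$ \cite[Corollaries 10.4 and 10.7]{Kac}: an integrable highest weight module is irreducible, and $V_\lambda\otimes V_\mu$ is a direct sum of modules $V_\nu$.

\subsection{Quiver varieties}

Let $H$ be a set of arrows on the vertex set $I$, with $-c_{ij}$ arrows from $i$ to $j$ for $i\neq j$. Write $s(h)$ and $t(h)$ for the source and target of $h$. Fix an involution $h\mapsto\bar h$ reversing the arrows, and signs $\epsilon(h)=-\epsilon(\bar h)$.

Fix a dominant integral weight $\mu$ and vector spaces $D_i$ of dimension $\mu_i:=(\mu,\alpha_i)$. For $\beta=\sum_iv_i\alpha_i\in Q^+$, consider vector spaces $M_i$ of dimension $v_i$ together with linear maps
$$
B_h:M_{s(h)}\to M_{t(h)},\qquad a_i:D_i\to M_i,\qquad b_i:M_i\to D_i .
$$
Put $U_i=D_i\oplus\bigoplus_{t(h)=i}M_{s(h)}$ and define
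\begin{equation}\label{complex}
M_i\xrightarrow{\ \sigma_i\ }U_i\xrightarrow{\ \tau_i\ }M_i,\qquad
\sigma_i=\big(b_i,(B_{\bar h})_h\big),\qquad \tau_i=a_i+\sum_{t(h)=i}\epsilon(h)B_h .
\end{equation}
The datum $M=(B,a,b)$ is \emph{stable} if $\ker b$ contains no nonzero $B$-invariant graded subspace. Stability implies that each $\sigma_i$ is injective. Nakajima's quiver variety $\fM(\beta)$ parametrizes isomorphism classes of stable data with $\tau_i\sigma_i=0$ for all $i$. It carries tautological bundles $\cM_i$ with fibers $M_i$.

Let $\fL(\beta)\subseteq\fM(\beta)$ be the locus where $a=0$ and $B$ is nilpotent. The \emph{Hecke correspondence} $\fP_i\subseteq\fM(\beta)\times\fM(\beta+\alpha_i)$ parametrizes the pairs $(M,M')$ that admit an injection $M\to M'$ commuting with $B$, $a$ and $b$. We denote its two projections by $p$ and $q$, and set
$$
d(\beta):=(\mu,\beta)-\tfrac12(\beta,\beta).
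$$

\begin{theorem}[Nakajima \cite{Nak94}, {\cite[Theorems 5.7 and 10.2]{Nak98}}]\label{Nakajima}
\leavevmode
\begin{enumerate}
\item If $\fM(\beta)$ is nonempty, it is smooth of dimension $2d(\beta)$, and $\fL(\beta)$ is projective of pure dimension $d(\beta)$. The variety $\fL(0)$ is a point.
\item The scheme $\fP_i$ is smooth of pure dimension $d(\beta)+d(\beta+\alpha_i)$.
\item The space $\bigoplus_\beta H_{2d(\beta)}(\fL(\beta),\C)$ is isomorphic to $V_\mu$, with highest weight vector $[\fL(0)]$. Up to a sign depending on $i$ and $\beta$, the $i$-th lowering operator acts by $F_i:=q_*p^!$.
\end{enumerate}
\end{theorem}

By part (3), the space $H_{2d(\beta)}(\fL(\beta),\C)$ is spanned by the classes $F_{i_n}\cdots F_{i_1}[\fL(0)]$ with $\alpha_{i_1}+\dots+\alpha_{i_n}=\beta$.

For $M\in\fL(\beta)$, let $\varepsilon_i(M)=\dim\operatorname{coker}\tau_i$. For an irreducible component $Z$ of $\fL(\beta)$, let $\varepsilon_i(Z)$ be the generic value of $\varepsilon_i$ on $Z$. Saito \cite{Sai} proved that these components, with these functions $\varepsilon_i$, form the crystal of $V_\mu$. Kashiwara's tensor product rule \cite{Kas} then reads as follows.

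\begin{proposition}\label{crystal}
The multiplicity of $V_{\lambda+\mu-\beta}$ in $V_\lambda\otimes V_\mu$ is the number of irreducible components $Z$ of $\fL(\beta)$ such that $\varepsilon_i(Z)\leq(\lambda,\alpha_i)$ for all $i$.
\end{proposition}

\subsection{Lattice vertex algebras}

Let $\LL$ be a nondegenerate even lattice of any signature, and let $\cV$ be its vertex algebra. We write $Y(x,z)y=\sum_{k\in\Z}x_{(k)}y\,z^{-k-1}$. The following properties can be found in \cite{Bor} and \cite[Chapter 5]{Kac2}.

\begin{proposition}\label{VOA}
\leavevmode
\begin{enumerate}
\item The space $\cV=\bigoplus_{\kappa\in\LL}\cV_\kappa$ has a second grading $\Delta$, by integers. On $\cV_\kappa$ we have $\Delta\geq\frac12(\kappa,\kappa)$, and equality holds exactly on a line $\C e^\kappa$.
\item If $x\in\cV_\kappa$ and $y\in\cV_{\kappa'}$ are homogeneous, then $x_{(k)}y$ lies in $\cV_{\kappa+\kappa'}$ and has degree $\Delta(x)+\Delta(y)-k-1$.
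\item Every operator $x_{(0)}$ is a derivation of every product $(y,y')\mapsto y_{(k)}y'$.
\item The coefficient of $e^{\kappa_0+\dots+\kappa_r}$ in $Y(e^{\kappa_1},z_1)\cdots Y(e^{\kappa_r},z_r)e^{\kappa_0}$ is
$$
\pm\prod_{a=1}^rz_a^{(\kappa_a,\kappa_0)}\prod_{1\leq a<b\leq r}(z_a-z_b)^{(\kappa_a,\kappa_b)},
$$
expanded for $|z_1|\gg\dots\gg|z_r|$.
\item Suppose that $\alpha_i\in\LL$ $(i\in I)$ have Gram matrix $C$. For suitable signs, the operators $e_i=(e^{\alpha_i})_{(0)}$ and $f_i=\pm(e^{-\alpha_i})_{(0)}$ satisfy the Chevalley--Serre relations of $C$, and $[e_i,f_i]$ acts on $\cV_\kappa$ by the scalar $(\kappa,\alpha_i)$.
\end{enumerate}
\end{proposition}

Since $C$ is symmetric, the Chevalley--Serre relations are defining relations for $\g$, by the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}.

\section{Constant terms and components of tensor products}\label{Proofs}

\subsection{Constant terms as Segre numbers}

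We first show that the components counted in Proposition~\ref{crystal} are detected by a characteristic class. Put $\lambda_i=(\lambda,\alpha_i)$ and
$$
\cE:=\bigoplus_{i\in I}\cM_i^{\oplus\lambda_i}.
$$

\begin{proposition}\label{Segre}
Let $\beta\neq0$, and let $Z$ be an irreducible component of $\fL(\beta)$ with $\varepsilon_i(Z)\leq\lambda_i$ for all $i$. Then $\int_Zc(\cE)^{-1}>0$.
\end{proposition}

\begin{proof}
Let $n=\sum_iv_i$. Let $E_i$ be the direct sum, over all paths $\pi$ of length less than $n$ that start at $i$, of the space $D_j$ at the endpoint $j$ of $\pi$. For $M\in\fL(\beta)$, define
$$
\iota_M:M_i\to E_i,\qquad x\mapsto(bB_\pi x)_\pi .
$$
As $B$ is nilpotent, paths of length at least $n$ act by zero on $M$. Hence the kernel of $\iota_M$ is $B$-invariant. It is contained in $\ker b$, so it vanishes by stability. Thus each $\cM_i$ is a subbundle of the trivial bundle with fiber $E_i$ over $\fL(\beta)$.

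The space $E=\bigoplus_iE_i$ has operators $\tilde B_h$ and $\tilde b$ that do not depend on $M$. The $\pi$-coordinate of $\tilde B_hy$ is the coordinate of $y$ at the path ``$h$ followed by $\pi$'', taken to be zero if that path is too long. The map $\tilde b$ reads off the coordinates at the paths of length zero. By construction, $\iota_M$ intertwines $(B,b)$ with $(\tilde B,\tilde b)$. Therefore the point $M$ is determined by the subspace $\iota_M(M)\subseteq E$.

Because $B$ is nilpotent and $a=0$, a set of vectors generates $M$ under $B$ as soon as its image spans $\bigoplus_i\operatorname{coker}\tau_i$. So for general $M\in Z$, a general vector of the fiber $\cE_M$, viewed as a tuple with $\lambda_i$ entries in each $M_i$, generates $M$. In particular $\cE\neq0$.

Now consider the morphism of projective bundles of lines
$$
g:\PP(\cE|_Z)\longrightarrow\PP\Big(\bigoplus_iE_i^{\oplus\lambda_i}\Big).
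$$
It is injective on the dense open set of generating tuples. Indeed, the image of such a tuple generates $\iota_M(M)$ under $\tilde B$, and so determines $M$. Hence $g$ is generically finite onto its image. The top self-intersection number of $g^*\mathcal O(1)=\mathcal O_{\PP(\cE)}(1)$ is therefore positive. By the definition of Segre classes \cite[\S\S3.1--3.2]{Ful}, this number is $\int_Zc(\cE)^{-1}$.
\end{proof}

To compute such integrals, we describe $\fP_i$ inside a projective bundle. By \eqref{complex}, $\cK:=\operatorname{coker}\sigma_i$ is a vector bundle on $\fM(\beta)$, and $\tau_i$ induces a map $\cK\to\cM_i$. Let $\ell$ be the tautological line subbundle on $\PP(\cK)$.

\begin{lemma}\label{Hecke}
The scheme $\fP_i$ is isomorphic, over $\fM(\beta)$, to the zero scheme of the section $\ell\to\cM_i$ of $\ell^*\otimes\cM_i$ on $\PP(\cK)$. This section is regular. Moreover, $q^*\cM_j=\cM_j$ for $j\neq i$, and $q^*\cM_i$ is an extension of $\ell$ by $\cM_i$.
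\end{lemma}

\begin{proof}
Let $M\subset M'$ be a point of $\fP_i$. The two data have the same space $U_i$, and $\tau_i'$ is $\tau_i$ followed by the inclusion $M_i\subset M_i'$. So $\sigma_i'(M_i')/\sigma_i(M_i)$ is a line in $\cK_M$, and it is killed by $\tau_i$ because $\tau_i'\sigma_i'=0$.

Conversely, take a line in $\cK_M$ that is killed by $\tau_i$, and let $M_i'\subseteq U_i$ be its preimage. Put $M'_j=M_j$ for $j\neq i$. Let $\sigma_i'$ be the inclusion and $\tau_i'=\sigma_i\tau_i$, and leave unchanged all maps not involving the vertex $i$. Then $\tau_i'\sigma_i'=0$. The equations at the other vertices involve the vertex $i$ only through $\sigma_i'\tau_i'=\sigma_i\tau_i$, so they still hold. An invariant graded subspace of $\ker b'$ meets $M$ trivially, so it is concentrated at $i$. It is then killed by the injective map $\sigma_i'$, hence zero. Thus $M'$ is stable.

These two constructions are mutually inverse and work over any base scheme. This gives the isomorphism and the statement about tautological bundles.

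Finally, $\operatorname{rank}\cK-v_i=(\mu-\beta,\alpha_i)$ and $d(\beta+\alpha_i)=d(\beta)+(\mu-\beta,\alpha_i)-1$. It follows that $\dim\PP(\cK)-v_i=d(\beta)+d(\beta+\alpha_i)$. By Theorem~\ref{Nakajima}(2), the zero scheme has the expected codimension in the smooth variety $\PP(\cK)$, so the section is regular.
\end{proof}

Fix a word $(i_1,\dots,i_n)$, and say that the variable $t_a$ has \emph{color} $i_a$. Let $\phi$ be a polynomial in $t_1,\dots,t_k$ that is symmetric in the variables of each color. Substituting the Chern roots of $\cM_j$ for the variables of color $j$ gives a cohomology class $\phi(\cM)$ on $\fM(\alpha_{i_1}+\dots+\alpha_{i_k})$. Put $z_k=F_{i_k}\cdots F_{i_1}[\fL(0)]$.

\begin{proposition}\label{residue}
For every such polynomial $\phi$ in $t_1,\dots,t_n$,
$$
\int_{z_n}\phi(\cM)=\pm[t_1^{-1}\cdots t_n^{-1}]\ \phi\cdot\prod_{a=1}^nt_a^{-\mu_{i_a}}\prod_{a<b}(t_b-t_a)^{c_{i_ai_b}},
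$$
expanded for $|t_1|\ll\dots\ll|t_n|$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $i=i_n$, and use Lemma~\ref{Hecke} with $\beta=\alpha_{i_1}+\dots+\alpha_{i_{n-1}}$. Write $\rho$ for the projection of $\PP(\cK)$ to $\fM(\beta)$. We identify $t_1,\dots,t_{n-1}$ with the Chern roots of the $\cM_j$, and $t_n$ with $c_1(\ell)$. The lemma and the projection formula give
$$
\int_{z_n}\phi(\cM)=\pm\int_{z_{n-1}}\rho_*\Big(\phi\cdot\prod_{a<n,\ i_a=i}(t_n-t_a)\Big),
$$
since the last product is the Euler class of $\ell^*\otimes\cM_i$, up to sign.

For a polynomial $u$, the push-forward $\rho_*u(t_n)$ is, up to a sign independent of $u$, the coefficient of $t_n^{-1}$ in $u(t_n)/\prod_y(t_n-y)$. Here $y$ runs over the Chern roots of $\cK$, and the quotient is expanded in powers of $1/t_n$. By \eqref{complex},
$$
\prod_y(t_n-y)=t_n^{\mu_i}\prod_{a<n,\ i_a\neq i}(t_n-t_a)^{-c_{i_ai}}\prod_{a<n,\ i_a=i}(t_n-t_a)^{-1}.
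$$
Since $c_{ii}=2$, we obtain $\int_{z_n}\phi(\cM)=\pm\int_{z_{n-1}}\phi'(\cM)$, where
$$
\phi'=[t_n^{-1}]\ \phi\cdot t_n^{-\mu_i}\prod_{a<n}(t_n-t_a)^{c_{i_ai}} .
$$
This is a polynomial in $t_1,\dots,t_{n-1}$ that is symmetric in each color, so the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem2}\textup{(1)}]
We may assume that $\beta\neq0$. By Propositions~\ref{crystal} and~\ref{Segre}, the class $c(\cE)^{-1}$ has nonzero integral over some element of $H_{2d(\beta)}(\fL(\beta),\C)$. By Theorem~\ref{Nakajima}(3), it has nonzero integral over $z_n$ for some word with $\sum_a\alpha_{i_a}=\beta$.

This integral is $\int_{z_n}\phi(\cM)$, where $\phi$ is the homogeneous part of degree $d(\beta)$ of $\prod_a(1+t_a)^{-\lambda_{i_a}}$. Now take $\boldsymbol\gamma=(\alpha_{i_1},\dots,\alpha_{i_n})$ in \eqref{CT}. The factors other than the powers of $1-t_a$ have total degree
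$$
-(\mu,\beta)+\tfrac12(\beta,\beta)-n=-d(\beta)-n .
$$
So only the part of degree $d(\beta)$ of $\prod_a(1-t_a)^{-\lambda_{i_a}}$ contributes to \eqref{CT}, and that part is $(-1)^{d(\beta)}\phi$. By Proposition~\ref{residue}, $T(\lambda,\mu;\boldsymbol\gamma)=\pm\int_{z_n}\phi(\cM)\neq0$.
\end{proof}

\subsection{Constant terms as structure constants}

Let $\LL_0$ be the free abelian group on the symbols $\alpha_i$, $\hat\lambda$ and $\hat\mu$. Give it the even symmetric form
$$
(\alpha_i,\alpha_j)=c_{ij},\quad(\hat\lambda,\alpha_i)=\lambda_i,\quad(\hat\mu,\alpha_i)=\mu_i,\quad(\hat\lambda,\hat\lambda)=(\hat\lambda,\hat\mu)=(\hat\mu,\hat\mu)=0 .
$$
The linear map $\omega:\LL_0\to\h^*$ that fixes the $\alpha_i$ and sends $\hat\lambda,\hat\mu$ to $\lambda,\mu$ preserves pairings with roots. It therefore commutes with the simple reflections $s_i$. We embed $\LL_0$ in the nondegenerate even lattice $\LL=\LL_0\oplus\operatorname{Hom}(\LL_0,\Z)$, with form
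$$
((x,f),(y,f'))=(x,y)+f(y)+f'(x).
$$

Let $\cV$ be the vertex algebra of $\LL$, and set $\cV^0=\bigoplus_{\kappa\in\LL_0}\cV_\kappa$. This subspace is closed under all products. Let $\h$ act on $\cV_\kappa$ by the weight $\omega(\kappa)$. Together with the operators $e_i,f_i$ of Proposition~\ref{VOA}(5), this makes $\g$ act on $\cV^0$ by derivations.

The action preserves $\Delta$, because $\Delta(e^{\pm\alpha_i})=1$. It is also integrable. Indeed, $(\kappa\pm r\alpha_i,\kappa\pm r\alpha_i)$ tends to $+\infty$ with $r$, so $e_i$ and $f_i$ are locally nilpotent by Proposition~\ref{VOA}(1).

\begin{lemma}\label{extremal}
Let $\kappa\in\LL_0$, and let $A\subseteq\cV^0$ be a $\g$-submodule.
\begin{enumerate}
\item If $\omega(\kappa)$ is dominant, then $e^\kappa$ generates a copy of $V_{\omega(\kappa)}$.
\item If $e^\kappa\in A$, then $e^{s_i\kappa}\in A$ for every $i$.
\item For every real root $\gamma$, the operator $(e^\gamma)_{(0)}$ preserves $A$.
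\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the vector $e_ie^\kappa$ lies in $\cV_{\kappa+\alpha_i}$ and has degree $\frac12(\kappa,\kappa)$. This is less than $\frac12(\kappa+\alpha_i,\kappa+\alpha_i)$, so the vector is zero. Thus $e^\kappa$ generates an integrable highest weight module, which is irreducible.

For (2), let $r_i=\exp(e_i)\exp(-f_i)\exp(e_i)$. This operator is an automorphism of all the products, it preserves $\Delta$, and it maps $A$ onto itself. It preserves $\bigoplus_{r\in\Z}\cV_{\kappa+r\alpha_i}$ and negates the eigenvalue of $[e_i,f_i]$, so it maps $\cV_\kappa$ onto $\cV_{s_i\kappa}$. Since $s_i\kappa$ and $\kappa$ have the same norm, Proposition~\ref{VOA}(1) shows that $r_ie^\kappa$ is a nonzero multiple of $e^{s_i\kappa}$.

For (3), write $\gamma=s_{j_1}\cdots s_{j_k}\alpha_i$, and put $r=r_{j_1}\cdots r_{j_k}$. Then $r\,e_i\,r^{-1}=(re^{\alpha_i})_{(0)}$ preserves $A$. By the proof of (2), it is a nonzero multiple of $(e^\gamma)_{(0)}$.
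\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem2}\textup{(2)}]
Let $A\cong V_\lambda$ and $A'\cong V_\mu$ be the submodules generated by $e^{\hat\lambda}$ and $e^{\hat\mu}$. Applying simple reflections to $\hat\lambda$ and $\hat\mu$, we find lifts $\hat\lambda',\hat\mu'\in\LL_0$ of $\lambda',\mu'$ with $e^{\hat\lambda'}\in A$ and $e^{\hat\mu'}\in A'$, by Lemma~\ref{extremal}(2). Set
$$
x=e^{\hat\lambda'},\qquad y=(e^{-\gamma_n})_{(0)}\cdots(e^{-\gamma_1})_{(0)}e^{\hat\mu'},\qquad \hat\nu'=\hat\lambda'+\hat\mu'-\sum_a\gamma_a .
$$
Then $x\in A$, and $y\in A'$ by Lemma~\ref{extremal}(3).

By Proposition~\ref{VOA}(4), the coefficient of $e^{\hat\nu'}$ in $Y(x,z)y$ is
\begin{equation}\label{coefficient}
\pm z^{(\hat\lambda',\hat\mu')}\,[t_1^{-1}\cdots t_n^{-1}]\prod_a(z-t_a)^{-(\lambda',\gamma_a)}\,t_a^{-(\mu',\gamma_a)}\prod_{a<b}(t_b-t_a)^{(\gamma_a,\gamma_b)},
\end{equation}
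expanded for $|t_1|\ll\dots\ll|t_n|\ll|z|$. By homogeneity, \eqref{coefficient} equals $\pm T(\lambda',\mu';\boldsymbol\gamma)z^{-k-1}$ for a single integer $k$. For this $k$, the vector $x_{(k)}y\in\cV_{\hat\nu'}$ is homogeneous and has a nonzero $e^{\hat\nu'}$-coefficient. By Proposition~\ref{VOA}(1), it is a nonzero multiple of $e^{\hat\nu'}$.

Since $\g$ acts by derivations, the $k$-th product is a homomorphism of $\g$-modules $A\otimes A'\to\cV^0$. Its image $R$ is a quotient of $V_\lambda\otimes V_\mu$ and contains $e^{\hat\nu'}$. The weights of $R$ form a $W$-stable subset of $\lambda+\mu-Q^+$. Hence the orbit $W\nu'$ has a maximal element for the dominance order, and this element is the dominant weight $\overline{\nu'}$.

By Lemma~\ref{extremal}(2), $R$ contains $e^\kappa$ for some lift $\kappa$ of $\overline{\nu'}$. By Lemma~\ref{extremal}(1), it contains $V_{\overline{\nu'}}$. As $V_\lambda\otimes V_\mu$ is completely reducible, $V_{\overline{\nu'}}$ is one of its components.
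\end{proof}

\subsection{Passing from a subsystem to the whole algebra}

\begin{proof}[Proof of Theorem~\ref{MainTheorem1}]
Apply Theorem~\ref{MainTheorem2}(1) to the algebra $\g_\Gamma$. We obtain a word $(p_1,\dots,p_n)$ in $J$, containing each letter $p$ exactly $m_p$ times, whose constant term for $\g_\Gamma$ is nonzero. The exponents in that constant term are built from the Dynkin labels $(\lambda',\gamma_p)$ and $(\mu',\gamma_p)$ and the Cartan entries $(\gamma_p,\gamma_q)$. So it is the same integer as the constant term
$$
T(\lambda',\mu';\gamma_{p_1},\dots,\gamma_{p_n})
$$
for $\g$. Theorem~\ref{MainTheorem2}(2), applied to $\g$, completes the proof.
\end{proof}

The theorem extends to any number of tensor factors by induction. Indeed, $\nu'$ is again a $\Gamma$-dominant extremal weight of the component $V_{\overline{\nu'}}$, so it can serve as the input for the next step.

\section{Root components, saturation and examples}\label{Applications}

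Corollary~\ref{strings} is Theorem~\ref{MainTheorem1} for $\Gamma=(\gamma)$, combined with the Clebsch--Gordan rule for $\mathfrak{sl}_2$. For $m=1$ it gives the root components. The two hypotheses below are those of \cite{Kum2,JK}.

\begin{corollary}\label{rootcomp}
Let $\lambda,\mu$ be dominant integral weights and $\beta$ a positive real root. Suppose that
\begin{enumerate}
\item $\lambda+\mu-\beta$ is dominant, and
\item $\beta-\alpha_i\notin\Phi\cup\{0\}$ whenever $(\lambda,\alpha_i)=0$ or $(\mu,\alpha_i)=0$.
\end{enumerate}
Then $V_{\lambda+\mu-\beta}$ occurs in $V_\lambda\otimes V_\mu$. The same conclusion holds if \textup{(2)} is replaced by the weaker condition that $(\lambda,\beta)$ and $(\mu,\beta)$ are both positive.
\end{corollary}

\begin{proof}
The last assertion is a case of Corollary~\ref{strings}. To see that (2) implies the weaker condition, choose $i$ such that $\beta-\alpha_i$ is zero or a positive root. Such an $i$ exists because the simple root vectors generate the positive part of $\g$. By (2), the numbers $(\lambda,\alpha_i)$ and $(\mu,\alpha_i)$ are positive. Since $\alpha_i$ occurs in $\beta$, so are $(\lambda,\beta)$ and $(\mu,\beta)$.
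\end{proof}

\begin{proof}[Proof of Corollary~\ref{saturation}]
In types $A$ and $D$, the theorems of \cite{KT} and \cite[Theorem 1.1]{OAI} state the following. If three dominant weights have sum in the root lattice and some positive multiple of the triple has a tensor invariant, then every positive multiple has one. The lattice condition holds for $\g_\Gamma$ because the $m_p$ are integers. Hence $c_\Gamma(N\lambda',N\mu';Nm)\neq0$ for all $N\geq1$. Now apply Theorem~\ref{MainTheorem1} for each $N$.
\end{proof}

Theorem~\ref{MainTheorem2}(2) also produces components for which $\lambda+\mu-\nu$ is an imaginary root. In the next statement, two roots are \emph{adjacent} if their inner product is negative.

\begin{corollary}\label{flows}
Let $\Gamma=(\gamma_1,\dots,\gamma_n)$ be a subsystem, and let $\lambda'\in W\lambda$ and $\mu'\in W\mu$ be $\Gamma$-dominant. Suppose that, for each $b$,
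\begin{enumerate}
\item either $(\mu',\gamma_b)>0$ or $\gamma_b$ is adjacent to some $\gamma_a$ with $a<b$, and
\item either $(\lambda',\gamma_b)>0$ or $\gamma_b$ is adjacent to some $\gamma_c$ with $c>b$.
\end{enumerate}
Then $V_{\overline{\nu'}}$ occurs in $V_\lambda\otimes V_\mu$, where $\nu'=\lambda'+\mu'-\sum_b\gamma_b$.
\end{corollary}

\begin{proof}
Every factor in \eqref{CT} now has an expansion with nonnegative coefficients, so it suffices to find one contributing term. Such a term is given by exponents $k_{ab}\geq0$ of $t_a/t_b$ for adjacent pairs $a<b$, and exponents $k_b\geq0$ of $t_b$ for the indices with $(\lambda',\gamma_b)>0$. All other $k_{ab}$ and $k_b$ are zero. These must satisfy
$$
k_b+\sum_{c>b}k_{bc}=(\mu',\gamma_b)-1+\sum_{a<b}\big(k_{ab}-(\gamma_a,\gamma_b)\big)\qquad(1\leq b\leq n).
$$
We solve these equations in increasing order of $b$. The right side is nonnegative by (1). By (2), at least one unknown on the left is allowed to be nonzero, and we set it equal to the right side.
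\end{proof}

\subsection{Examples}

All the constant terms below are binomial coefficients.

\subsubsection{An example of hyperbolic type}

Let $I=\{1,2\}$ and $c_{12}=-3$, and denote the fundamental weights by $\varpi_1,\varpi_2$. The root $\beta=s_1s_2\alpha_1=8\alpha_1+3\alpha_2$ is real and equals $7\varpi_1-18\varpi_2$. For $\lambda=\varpi_1$ and $\mu=6\varpi_1$ we find
$$
T(\lambda,\mu;\beta)=[t^{-1}]\,(1-t)^{-8}\,t^{-48}=\binom{54}{7}\neq0 .
$$
So $V_{18\varpi_2}$ occurs in $V_{\varpi_1}\otimes V_{6\varpi_1}$. A sequence of simple roots would have required a constant term in eleven variables.

\subsubsection{An example from type $A_1^{(1)}$}

Let $\lambda=\mu=\Lambda_0$, and let $\delta$ be the basic imaginary root. For $k\geq1$, take $\gamma_1=\alpha_0$ and $\gamma_2=k\delta-\alpha_0$. Then $(\gamma_1,\gamma_2)=-2$, $(\Lambda_0,\gamma_1)=1$ and $(\Lambda_0,\gamma_2)=k-1$. Hence
$$
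T(\Lambda_0,\Lambda_0;\gamma_1,\gamma_2)=[t^k]\,(1-t)^{-(k-1)}=\binom{2k-2}{k}.
$$
This is nonzero exactly when $k\geq2$. It agrees with the classical fact that $V_{2\Lambda_0-k\delta}$ occurs in $V_{\Lambda_0}\otimes V_{\Lambda_0}$ for all $k\geq2$ but not for $k=1$.

\subsubsection{An example from type $B_2$}

The symmetry of $C$ cannot be dropped. Let $\g=\mathfrak{so}_5$, and let $\lambda=\mu=\gamma$ be the highest short root, so that $V_\lambda=\C^5$. We have $\langle\lambda,\gamma^\vee\rangle=2$, so the analogue of Corollary~\ref{strings} with $m=1$ would place $\C^5$ inside $\C^5\otimes\C^5$. But the components of this tensor product have dimensions $14$, $10$ and $1$.

\medskip

Our method shows that certain multiplicities are nonzero, but it gives no lower bound beyond $1$. We end with the natural quantitative question.

\begin{question}
In the setting of Theorem~\ref{MainTheorem1}, with the roots $\gamma_p$ linearly independent, is it always true that $c_{\lambda,\mu}^{\overline{\nu'}}\geq c_\Gamma(\lambda',\mu';m)$?
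\end{question}

\end{document}
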